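\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tg}{tg}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smaller trisections of 3--manifold bundles over $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the mapping torus of a diffeomorphism $\varphi$ of a closed 3--manifold $M$. Koenig constructed a trisection of $X$ of genus $3g+1$ from any $\varphi$--invariant Heegaard surface of genus $g$. We obtain smaller trisections by taking the monodromy into account. If $\varphi$ has order $n\geq 2$ and preserves the splitting, the trisection genus is at most $4+6(g-1)/n$, and this is sharp for every $n$. If $\varphi$ is trivial, then $3g+1$ is optimal exactly when $H_1(M)$ needs $g$ generators, and otherwise $3g-2$ suffices. Both results come from a theorem on Seifert fibered 4--manifolds. We also determine the trisection genus of every orientable 3--torus bundle over $S^1$.
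\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented, smooth 4--manifold. A \emph{$(G;k_1,k_2,k_3)$--trisection} writes $X$ as a union of three pieces $X_i\cong\natural^{k_i}S^1\times B^3$ which meet pairwise in three dimensional handlebodies of genus $G$, the common boundary of these being the triple intersection \cite{GK,MSZ}. When every $k_i$ equals $k$ we speak of a $(G;k)$--trisection. The least possible $G$ is the \emph{trisection genus} $\tg(X)$. Write $\rk$ for the least number of generators of a group. Every trisection satisfies $\chi(X)=2+G-k_1-k_2-k_3$ and $k_i\geq\rk\pi_1(X)$, so, as noted in \cite{CT,Koenig},
\begin{equation}\label{lower}
\tg(X)\geq 3\rk\pi_1(X)-2\qquad\text{when }\chi(X)=0.
\end{equation}

Let $M$ be a closed, connected, oriented 3--manifold and let $\varphi$ be an orientation preserving diffeomorphism of $M$. The bundle over $S^1$ with fiber $M$ and monodromy $\varphi$ is $X=M\times[0,1]/(x,1)\sim(\varphi(x),0)$. A Heegaard splitting of $M$ is \emph{preserved} by $\varphi$ if each handlebody is invariant, and \emph{flipped} if the two are exchanged.

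From a preserved splitting of genus $g$, Gay and Kirby obtained a trisection of genus $6g+1$ \cite{GK}. Koenig proved that a preserved or flipped splitting of genus $g$ yields a $(3g+1;g+1)$--trisection, and asked whether the genus can ever be lower when $g$ is the Heegaard genus of $M$ \cite{Koenig}. Baykur and Saeki \cite{BS} and Kegel and Schm\"aschke \cite{KS} reach the same genus $3g+1$ by other methods, and there are relative and higher dimensional versions \cite{Dissler,Moussard}. Our main result goes below this bound.

\begin{thm}\label{main}
Let $X$ be the bundle over $S^1$ with fiber $M$ and monodromy $\varphi$.
\begin{enumerate}[(i)]
\item Suppose that $\varphi$ is the identity and that $M$ has Heegaard genus $g$. If $\rk H_1(M;\Z)=g$, then $\tg(X)=3g+1$. Otherwise $X$ has a $(3g-2;g)$--trisection.
\item Suppose that $\varphi$ has finite order $n\geq2$. If $\varphi$ preserves a genus $g$ Heegaard splitting, then $X$ has a $(3k-2;k)$--trisection with $k\leq 2+2(g-1)/n$. Thus
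\[
\tg(X)\leq 4+\frac{6(g-1)}{n},
\]
and equality occurs for every $n\geq 2$ and every $g\equiv1\pmod n$. If instead $\varphi$ flips the splitting, there is such a trisection with $k\leq4+4(g-1)/n$.
\item Suppose that $M=T^3$, with $\varphi$ arbitrary. Then $\tg(X)=3d+1$, where $d$ is the least number of generators of $H_1(T^3;\Z)$ as a module over $\Z[\varphi_*^{\pm1}]$.
\end{enumerate}
\end{thm}

The displayed bound equals $3g+1$ when $n=2$, and is strictly smaller whenever $n\geq3$ and $g\geq2$. Parts (i) and (iii) give the exact trisection genus for the following manifolds.

\begin{cor}\label{exact}
Equality holds in \eqref{lower} for every orientable $T^3$ bundle over $S^1$. It holds for $S^1\times M$, where $M$ has Heegaard genus $g$, whenever $\rk\pi_1(M)=g$ or $\rk H_1(M;\Z)\geq g-1$. The latter class includes every Seifert fibered $M$ with orientable base.
\end{cor}

For example, the product of $S^1$ with the Poincar\'e sphere has trisection genus $4$, where the earlier bound is $7$. So Koenig's question has a positive answer even for trivial monodromy. A $T^3$ bundle whose monodromy is a companion matrix also has trisection genus $4$, where the earlier bound is $10$.

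Parts (i) and (ii) follow from a statement that needs no invariant splitting of the fiber. A \emph{Seifert fibration} $p\colon X\to O$ is a partition of $X$ into circles, each of which has a neighborhood modelled on the mapping torus of a finite order rotation of $B^3$. The base $O$ is a 3--orbifold, possibly nonorientable, whose singular set is a link. An \emph{orbifold handlebody} is a connected orbifold obtained by attaching nonsingular 1--handles to \emph{pieces} of two kinds: balls with at most one singular arc, which is unknotted, and solid tori or solid Klein bottles whose singular set is the core. If it has underlying genus $h$, with $b$ singular arcs and $c$ singular circles, its \emph{rank} is $h+b+c$. This is the rank of its orbifold fundamental group. A \emph{Heegaard splitting} of $O$ divides it into two orbifold handlebodies, and its rank is the larger of their ranks. Any bridge position of the singular link gives such a splitting.

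\begin{thm}\label{seifert}
Let $X$ be Seifert fibered over an orbifold $O$ that has a Heegaard splitting of rank $k$. Suppose that the singular set of $O$ is nonempty, or that $O$ is an orientable manifold with $\rk H_1(O;\Z)<k$. Then $X$ has a $(3k-2;k)$--trisection, and this has minimal genus if $\rk\pi_1^{\mathrm{orb}}(O)=k$. In the remaining cases $X$ has a $(3k+1;k+1)$--trisection.
\end{thm}

\begin{rem}
Theorem \ref{seifert} applies to every bundle with hyperbolic fiber, since the monodromy is then isotopic to an isometry \cite{GMT}. It also applies to monodromies of infinite order that preserve a Seifert fibration of $M$. As an example, if $\varphi$ generates the deck group of a cyclic cover of $S^3$ branched over a $b$--bridge knot, we get a $(3b-2;b)$--trisection whatever the degree of the cover. We do not prove equality in \eqref{lower} for all bundles.
\end{rem}

All of our trisections are found by cutting $X$ into two 2--handlebodies and finding one Heegaard splitting of the middle 3--manifold that suits both sides. The passage from such a splitting to a trisection is a form of \cite[Lemma 14]{GK} and of the Heegaard--Kirby diagrams of \cite{MSZ}; compare the multisections of \cite{IN}. The splittings we use include the vertical splittings of Seifert fibered spaces \cite{BZ,LM} and their relatives in graph manifolds \cite{Schultens}. Part (iii) is an analogue of the description of genus two torus bundles in \cite{CS}.

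Part (i) is the closest to earlier work. Kegel and Schm\"aschke \cite{KS} trisect open books and apply this to circle bundles over 3--manifolds, and the open book step in our proof also follows from their Theorem 1.1. We include a direct argument. What we add in that case is the choice of binding and the resulting homological criterion.

\section{The Construction}

We write $\nu(\cdot)$ for a regular neighborhood. We often use that if a complex collapses onto a subcomplex, then the two have isotopic regular neighborhoods.

A link in a handlebody $U$ is a \emph{core link} if it is a union of disjoint circles in a spine of $U$. Equivalently, $U$ is a boundary connected sum of solid tori and the link consists of the cores of some of them. A core link can be isotoped into $\del U$, and any Dehn surgery on it yields a handlebody. A \emph{Heegaard handlebody} in a closed 3--manifold is one side of a Heegaard splitting. A \emph{$k$--system} in a compact 4--manifold is a family of $k-1$ disjoint properly embedded disks whose exterior is $\natural^kS^1\times B^3$.

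\begin{lem}\label{glue}
Let $X=Y\cup_WY'$, where $Y$ and $Y'$ have $k$--systems with boundary links $L$ and $L'$ in $W$. If $L$ and $L'$ are core links of isotopic Heegaard handlebodies of genus $2k-1$ in $W$, then $X$ has a $(3k-2;k)$--trisection.
\end{lem}

\begin{proof}
An isotopy of either link extends to its disks, so we may move the two links independently. We may therefore assume that $W=U\cup U'$ is a Heegaard splitting of genus $2k-1$, that $L$ is a core link of $U$, and that $L'\subset\del U$. Push $L'$ into $U'$ along disjoint annuli. Let $U^+$ be the union of $U$ with a neighborhood of $L'$ and of one spanning arc in each annulus. Then $U^+$ is a handlebody of genus $3k-2$ in which $L\cup L'$ is a core link. Its exterior $U^-$ meets each annulus in a disk, and cutting along these disks gives a copy of $U'$. Hence $U^-$ is also a handlebody.

Insert a collar $W\times[-1,1]$, with $Y$ attached at $-1$ and $Y'$ at $1$. Let $\mathcal D$ and $\mathcal D'$ be the two $k$--systems, and put
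\begin{align*}
X_1&=\overline{Y-\nu(\mathcal D)}\cup(U^-\times[-1,0]),\\
X_2&=\nu(\mathcal D)\cup(U^+\times[-1,1])\cup\nu(\mathcal D'),\\
X_3&=\overline{Y'-\nu(\mathcal D')}\cup(U^-\times[0,1]).
\end{align*}
Both $X_1$ and $X_3$ are copies of $\natural^kS^1\times B^3$ with a partial collar added. The piece $X_2$ is obtained from $U^+\times[-1,1]\cong\natural^{3k-2}S^1\times B^3$ by attaching $2k-2$ two--handles. These cancel distinct 1--handles because $L\cup L'$ is a core link, so $X_2\cong\natural^kS^1\times B^3$. Finally, $X_1\cap X_3$ is a copy of $U^-$, and the other two intersections are the results of surgery on $L$ and on $L'$ in $U^+$. All three are handlebodies with boundary $\del U^+\times\{0\}$.
\end{proof}

Most of our disks come from \emph{round handles}, that is, copies of $S^1\times D^2\times[-1,1]$ attached along $S^1\times D^2\times\{\pm1\}$. A round handle consists of a 1--handle and a 2--handle. The 2--handle runs twice over the 1--handle and once along each of the two attaching circles, and its cocore is $\{\mathrm{pt}\}\times D^2\times\{0\}$. We call this the cocore of the round handle. Removing a neighborhood of it leaves just the 1--handle.

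\section{The Seifert Fibered Theorem}

We first record the property of vertical Heegaard splittings that we need. Let $p\colon W\to S$ be a Seifert fibration of a closed orientable 3--manifold over a closed surface. Let $P$ and $P'$ be disjoint sets of $s\geq1$ points each in $S$, together containing all the cone points. Let $\Gamma\subset S-P'$ be a graph which has $P$ among its vertices, and whose complementary regions are open disks each containing exactly one point of $P'$. Lift $\Gamma$ homeomorphically to a graph $\tilde\Gamma\subset W$ whose edges approach the fibers over $P$ radially, and put $G=\tilde\Gamma\cup p^{-1}(P)$.

\begin{lem}\label{vertical}
The neighborhood $\nu(G)$ is a Heegaard handlebody of genus $2s+1-\chi(S)$, where $\chi(S)$ is the Euler characteristic of the underlying surface. Its isotopy class depends only on $s$ and on which cone points lie in $P$.
\end{lem}

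\begin{proof}
We have $\chi(G)=\chi(S)-2s$, which gives the genus. Let $F$ be the exterior in $S$ of small disks about $P\cup P'$. Let $R$ and $R'$ be the unions of the solid tori over the disks about $P$ and about $P'$, and let $\del_PF$ be the part of $\del F$ around $P$. The surface $F$ collapses onto $(\Gamma\cap F)\cup\del_PF$, so the lift of $\Gamma\cap F$ extends to a section $\sigma$ over $F$. The complex $R\cup\sigma(F)$ collapses onto $R\cup\tilde\Gamma$ and then onto $G$.

Fix disjoint arcs $a\subset F$, with ends on $\del_PF$, such that $F$ collapses onto $a\cup\del_PF$. Then $\nu(G)$ is isotopic to $\nu(R\cup\sigma(a))$. Any two sections over $a$ are isotopic, with their ends sliding on $\del R$. So the isotopy class of $\nu(G)$ depends only on $P$ and $P'$. The nonsingular points of $P\cup P'$ can be moved to any other positions by an isotopy of $S$ supported away from the cone points, and such an isotopy lifts to $W$. This proves the second assertion.

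The exterior of $\nu(R\cup\sigma(F))$ is isotopic to $\nu(R'\cup\sigma'(F))$, where $\sigma'$ is the antipodal section. The same collapse, with $P'$ in place of $P$, shows that this is a handlebody.
\end{proof}

We now prove Theorem \ref{seifert}. The claim about minimality follows from \eqref{lower}, because $\pi_1(X)$ surjects onto $\pi_1^{\mathrm{orb}}(O)$. There are two constructions.

\smallskip
\noindent\textit{Case 1: $O$ is arbitrary}\ \

Let $O=V\cup_SV'$ be the splitting. The two sides have the same underlying genus $h$ and the same number $b$ of singular arcs. Let $c$ and $c'$ be their numbers of singular circles, and put
\[
s=\max\{b+c,\ b+c',\ 1\},\qquad \kappa=h+s.
\]
Then $\kappa=k$ if $O$ is singular and $\kappa=k+1$ otherwise. We show that $X$ has a $(3\kappa-2;\kappa)$--trisection by applying Lemma \ref{glue} to $Y=p^{-1}(V)$, $Y'=p^{-1}(V')$ and $W=p^{-1}(S)$.

After absorbing or splitting off nonsingular balls, we may assume that $V$ has exactly $s$ pieces. It is cut into these by $h-c+s-1$ nonsingular disks $D_j$. Then $Y$ is made of the following parts.
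\begin{itemize}
\item Over each of the $s-c$ balls lies the mapping torus of a rotation of $B^3$, which is $S^1\times B^3$.
\item Over each of the $c$ other pieces lies a disk bundle over a torus or a Klein bottle. Choose one disk fiber, lying over a meridian disk of the piece that misses the $D_j$. Its exterior is a disk bundle over the once punctured surface, which is $\natural^2S^1\times B^3$.
\item Over each $\nu(D_j)$ lies a round handle. Choose its cocore.
\end{itemize}
We have chosen $c+(h-c+s-1)=\kappa-1$ disks. Their exterior is a 1--handlebody of genus
\[
(s-c)+2c+(h-c+s-1)-(s-1)=\kappa,
\]
so they form a $\kappa$--system. Its boundary $L$ consists of a lift of each curve $\alpha_j=\del D_j$, together with one essential simple closed curve $\ell_i$ on each of the tori $T_i=p^{-1}(\gamma_i)$, where $\gamma_1,\dots,\gamma_c$ are the boundaries of the chosen meridian disks.

Orient the singular link once and for all. We choose one point of $P$ and one point of $P'$ on the part of $S$ belonging to each piece. For a ball with a singular arc, the point where the link enters $V$ goes into $P$, and the point where it leaves goes into $P'$. For a nonsingular ball we take any two points. For the remaining pieces we take the point of $P$ on $\gamma_i$ and the point of $P'$ off $\gamma_i$.

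The curves $\alpha_j$ and $\gamma_i$ cut $S$ into $s$ connected planar surfaces, each containing one point of $P'$. Hence we can add edges to the union of these curves and $P$ to obtain a graph $\Gamma$ as in Lemma \ref{vertical}. Choose $\tilde\Gamma$ to contain the given lifts of the $\alpha_j$. The handlebody $\nu(G)$ has genus $2s+2h-1=2\kappa-1$.

The graph $G$ meets $T_i$ in the union of a fiber and a section, and the complement of this union in $T_i$ is a disk. Let $T_i^\circ$ be obtained by deleting from $T_i$ a small open disk that misses $G\cup\ell_i$. Then $G\cup\bigcup_iT_i^\circ$ collapses onto $G$. Since $\ell_i$ is essential in $T_i$, the surface $T_i^\circ$ also has a spine that contains $\ell_i$ and the finitely many points at which the other edges of $G$ meet $T_i$. So the same complex collapses onto a graph containing $L$. Thus $L$ is a core link of a handlebody isotopic to $\nu(G)$.

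Now run the same argument for $V'$, with the same number $s$ and the same division of the cone points between $P$ and $P'$. This is possible because each singular arc of $V'$ also has one end of each type. By Lemma \ref{vertical} the two handlebodies are isotopic, and Lemma \ref{glue} gives the trisection.

\smallskip
\noindent\textit{Case 2: $O$ is an orientable manifold and $\rk H_1(O;\Z)<k$}\ \

Here $X$ is a principal circle bundle and $V$ is a handlebody of genus $k$. By the Smith normal form, $H_1(V)\cong\Z^k$ has a basis $e_1,\dots,e_k$ with $e_1$ in the kernel of the surjection onto $H_1(O)$. So every class in $H_1(O)$, including zero, is the image of a primitive vector $e_1+\sum_{i>1}n_ie_i$. Handle slides and inversions realize all of $GL_k(\Z)$, so every primitive vector is represented by a core knot of $V$. Choose a core knot $K$ Poincar\'e dual to the Euler class. Its exterior $E$ contains a system $a$ of $k-1$ disjoint proper arcs whose exterior is a handlebody of genus $k$.

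The bundle is trivial over $E$, and $X$ is obtained from $S^1\times E$ by attaching $T^2\times D^2$ with $\del D^2$ in the class $[S^1]\pm\mu$, where $\mu$ is the meridian of $K$. This class determines the filling. Identify a collar of $\del E$ with $(\R^2/\Z^2)\times[0,1]$, so that $\del E$ is at level $1$ and $\mu=(1,0)$. Let $\rho$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. For $0\leq w\leq1$ define $\tau_w\colon E\to E$ by
\[
\tau_w(x,u)=(x+w\rho(u)\mu,\,u)
\]
on the collar, and by the identity elsewhere. The map $\tau=\tau_1$ is the identity near $\del E$. The isotopy $\tau_w$ identifies its mapping torus with $S^1\times E$, and takes the circles $\{x\}\times S^1$ in the boundary to the class $[S^1]\pm\mu$. After reversing $\mu$ if necessary, $X$ is therefore the open book with page $E$ and monodromy $\tau$.

Two pages $E_0$ and $E_1$ cut $X$ into two copies $Y$ and $Y'$ of $E\times I$, and $a\times I$ is a $k$--system in each. The boundary links $L$ and $L'$ lie in the double $W=E_0\cup E_1$. Both meet $E_1$ in $a$, and they meet $E_0$ in $a$ and $\tau(a)$ respectively.

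Let $a^*\subset E_0$ be a parallel copy of $a$. Arrange that all the arcs are vertical in the collar and that their endpoints have distinct second coordinates in $\R^2/\Z^2$. Let $U_0$ be the exterior of $a^*$ in $E_0$, and let $U$ be the union of $U_0$ with the neighborhood of $a$ in $E_1$. Both $U$ and its exterior are genus $k$ handlebodies with $k-1$ further 1--handles, so $U$ is a Heegaard handlebody of genus $2k-1$.

The rectangles between $a$ and $a^*$ give disjoint bridge disks for $a$ in $U_0$. The arcs $\tau_w(a)$ stay in $U_0$ for all $w$, so $\tau(a)$ has disjoint bridge disks as well. For either link, a neighborhood of a bridge disk together with the corresponding 1--handle is a solid torus summand of $U$ whose core is a component of the link. Hence $L$ and $L'$ are both core links of $U$. Lemma \ref{glue} completes the proof of Theorem \ref{seifert}. \qed

\section{The Main Theorem}

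We take the three parts of Theorem \ref{main} in turn, and prove Corollary \ref{exact} along the way.

\smallskip
\noindent\textit{Case 1: $\varphi$ is the identity}\ \

Apply Theorem \ref{seifert} with $O=M$ and $k=g$. This gives a $(3g-2;g)$--trisection if $\rk H_1(M)<g$, and a $(3g+1;g+1)$--trisection if $\rk H_1(M)=g$. We also have
\[
\rk\pi_1(S^1\times M)\geq\max\{\rk\pi_1(M),\ \rk H_1(M)+1\}.
\]
So the trisection attains the bound \eqref{lower} whenever $\rk\pi_1(M)=g$ or $\rk H_1(M)\geq g-1$. This proves (i).

Suppose that $M$ is Seifert fibered with orientable base. Boileau and Zieschang \cite{BZ} show that $\rk\pi_1(M)=g$, except possibly when the base is a sphere with an even number $m\geq4$ of cone points, of which one has odd order and the others have order $2$. In that case $g\leq m-1$, and the orbifold group of the base surjects onto $(\Z/2)^{m-2}$. Hence $\rk H_1(M)\geq g-1$. This proves Corollary \ref{exact} for products.

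\smallskip
\noindent\textit{Case 2: $\varphi$ has order $n\geq2$}\ \

The suspension flow gives a Seifert fibration of $X$ over $O=M/\langle\varphi\rangle$. Suppose first that $\varphi$ preserves the splitting, and let $H$ be one of its handlebodies. There is an invariant family of disjoint disks cutting $H$ into balls, on each of which the stabilizer acts by rotations. This is a standard consequence of the equivariant loop theorem; see \cite{MMZ}. After replacing each disk by two parallel copies, no power of $\varphi$ exchanges the sides of a disk. So $H/\langle\varphi\rangle$ consists of balls with at most one unknotted singular arc, glued along disks with at most one singular point. Gluing first along the singular disks produces balls with one unknotted singular arc and solid tori with singular core. Thus the splitting descends to a Heegaard splitting of $O$.

Let $h,b,c,c'$ and $\kappa$ be as in the previous section, and let $m_1,\dots,m_b\geq2$ be the orders of the singular arcs on one side. Orbifold Euler characteristic is multiplicative, so
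\[
\frac{1-g}{n}=1-h-\sum_{i=1}^b\Bigl(1-\frac1{m_i}\Bigr)\leq1-h-\frac b2 .
\]
We have $c,c'\leq h$. We also have $h+b\geq1$, because a nonsingular ball has no connected $n$--fold cover. Therefore
\[
\kappa\leq2h+b\leq2+\frac{2(g-1)}n,
\]
and the $(3\kappa-2;\kappa)$--trisection constructed above is the one required.

To see that the bound is attained, write $g=1+n(h-1)$. Take a row of $h$ solid tori, rotate each about its core by $2\pi/n$, and join each consecutive pair by $n$ cyclically permuted 1--handles. This is a map of order $n$ on a handlebody $H$ of genus $g$. Let $(M,\varphi)$ be its double. Then $O$ retracts onto $H/\langle\varphi\rangle$, whose orbifold group is the free product of $h$ copies of $\Z\times\Z/n$. So $\pi_1(X)$ surjects onto $(\Z/n)^{2h}$, and \eqref{lower} gives $\tg(X)\geq6h-2=4+6(g-1)/n$.

Now suppose that $\varphi$ flips a splitting with surface $\Sigma$. Choose an invariant product neighborhood $\Sigma\times[-1,1]$, and a free orbit $\mathcal B$ of $n$ disjoint open disks in $\Sigma$. Then $(\Sigma-\mathcal B)\times[-1,1]$ is an invariant handlebody, and its exterior consists of the two original handlebodies joined by $n$ tubes. So $\varphi$ preserves a splitting of genus $2g+n-1$. The bound already proved gives $k\leq4+4(g-1)/n$. This proves (ii).

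\smallskip
\noindent\textit{Case 3: $M$ is the 3--torus}\ \

After an isotopy, $\varphi$ is given by a matrix $A\in SL_3(\Z)$ \cite{Waldhausen}. Nielsen moves change any generating set of $\pi_1(X)=\Z^3\rtimes_A\Z$ into one in which all elements but one lie in $\Z^3$, and these elements must generate $\Z^3$ as a module. It follows that $\rk\pi_1(X)=d+1$. By \eqref{lower}, both (iii) and the rest of Corollary \ref{exact} follow once we find a trisection of genus $3d+1$.

The genus three Heegaard surface of $T^3$ is unique up to isotopy \cite{BO}, so Koenig's theorem gives a trisection of genus $10$. This settles $d=3$. If $d=1$, the Cayley--Hamilton theorem shows that $A^{-1}v,v,Av$ is a basis of $\Z^3$ for any module generator $v$. If $d=2$, then $A$ is not scalar modulo any prime, and we use the following fact. It is essentially due to Laffey and Reams \cite{LR}, and we include a proof.

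\begin{lem}\label{vector}
If an integer $3\times3$ matrix $A$ is not scalar modulo any prime, then there is a vector $v$ such that $v,Av$ is part of a basis of $\Z^3$.
\end{lem}

\begin{proof}
We need the cross product $Q(v)=v\times Av$ to be primitive. Modulo each prime, $Q$ takes some nonzero value, since a matrix for which every nonzero vector is an eigenvector is scalar.

Suppose that all complex eigenspaces of $A$ are lines. Choose $u\in\Z^3$ with $Q(u)\neq0$, and let $N$ be twice the greatest common divisor of the entries of $Q(u)$. There is a coset of $N\Z^3$ on which $Q$ is nonzero modulo every prime dividing $N$. Choose $w$ in this coset and outside the finitely many complex planes spanned by $u$ and an eigenvector. The entries of $Q(xu+w)$ are then polynomials in $x$ with no common complex root, so the ideal they generate in $\Z[x]$ contains an integer $N'\neq0$. For each prime $q$ dividing $N'$ there is a residue $x$ with $Q(xu+w)\not\equiv0\pmod q$. Indeed, if $q$ divides $N$ we take $x=0$. Otherwise $q\geq3$ and some entry has degree exactly two modulo $q$. The Chinese remainder theorem now gives $v=xu+w$.

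Otherwise some eigenvalue $\lambda$ has an eigenspace of dimension at least two. As a repeated root of a monic integer cubic, $\lambda$ is an integer. Then $(A-\lambda)v=\ell(v)u$, where the hypothesis forces the integral functional $\ell$ and the integer vector $u$ to be primitive. Choose a basis in which $\ell$ is the first coordinate and $u=(a,b,0)$. For $v=(1,0,1)$ we get $Q(v)=(-b,a,b)$, which is primitive.
\end{proof}

From now on $d\in\{1,2\}$ and $v$ is as above. We verify the hypotheses of Lemma \ref{glue} with $k=d+1$.

\smallskip
\noindent\textit{Step 1: cutting $X$ in two.}
Let $T$ be the quotient of $T^3$ by the circle in direction $v$, and let $p\colon T^3\times I\to T\times I$ be the projection, a trivial circle bundle. Let $f\colon T^3\to\R/\Z$ be a homomorphism whose kernel is the torus $\Theta$ spanned by $v$ and $Av$. Both $f_0=f$ and $f_1=f\circ A$ descend to $T$. For $i=0,1$ they divide $T\times\{i\}$ into the annuli
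\[
B_i=f_i^{-1}[0,\tfrac12]\times\{i\},\qquad B_i'=f_i^{-1}[\tfrac12,1]\times\{i\}.
\]
The monodromy glues $p^{-1}(B_1)$ to $p^{-1}(B_0)$, and $p^{-1}(B_1')$ to $p^{-1}(B_0')$.

We claim that $T\times I=V\cup_SV'$, where $V$ is obtained from collars of $B_0$ and $B_1$ by attaching $d$ one--handles, the first of which joins the two collars, and where $V'$ has the same form with respect to $B_0'$ and $B_1'$. Let $e$ be a monotone arc from $B_0$ to $B_1$. The exterior of the two collars and $\nu(e)$ is a copy of $T^\circ\times I$, where $T^\circ$ is a punctured torus.
\begin{itemize}
\item If $d=1$, then $(f_0,f_1)$ are coordinates on $T$. Take $e$ to be vertical over $(\frac14,\frac14)$, and let $V$ be the union of the collars and $\nu(e)$. The equations $f_1=\frac14$ and $f_0=\frac14$ define disks $\Delta_0$ and $\Delta_1$ in $V'$.
\item If $d=2$, give $V$ a second 1--handle, along a spanning arc of $B_0'$ pushed slightly into the interior. Let $\Delta_0\subset V'$ be the disk along which it was pushed. Cutting $V'$ along $\Delta_0$ gives back $T^\circ\times I$. In its boundary, what remains of $B_0'$ and the two copies of $\Delta_0$ form a disk disjoint from $B_1'$. Take a product disk that crosses $B_1'$ once and isotope it off this disk, to obtain $\Delta_1$.
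\end{itemize}
In both cases $V'$ is a handlebody of genus $d+1$, the disks $\Delta_i$ are disjoint, and $\Delta_i$ meets $B_i'$ in one spanning arc and misses $B'_{1-i}$. So the neighborhoods of $B_i'\cup\Delta_i$ are solid torus summands of $V'$ on which the $B_i'$ are longitudinal. This proves the claim.

Let $Y$, $Y'$ and $W$ be the images in $X$ of $p^{-1}(V)$, $p^{-1}(V')$ and $p^{-1}(S)$. The surface $S$ is connected, has four boundary circles, and has $\chi(S)=-2d$. The manifold $W$ is obtained from $S\times S^1$ by gluing the boundary tori in pairs, which produces two tori $\Theta_0$ and $\Theta_1$ parallel to $\Theta$. On each of these the fibers from the two sides have directions $v$ and $Av$, and so meet in exactly one point.

\smallskip
\noindent\textit{Step 2: the disks.}
The part of $Y$ over the two collars is $\Theta\times D^2$. The fibers of $p$ have direction $v$ over one half of $D^2$ and direction $Av$ over the other. The rest of $Y$ consists of $d$ round handles attached along fibers. Choose a disk $\{x\}\times D^2$ that misses these fibers. If $d=2$, choose also the cocore of the second round handle.

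The exterior of the first disk in $\Theta\times D^2$ is $\Theta^\circ\times D^2\cong\natural^2S^1\times B^3$. The circle through $x$ in direction $Av$ leaves an arc $\eta$ in $\Theta^\circ$, and $\eta\times D^2$ is the cocore of a 1--handle. The first round handle is attached along one circle of direction $v$, which meets this cocore once, and one of direction $Av$, which misses it. Its 2--handle therefore cancels that 1--handle, and the result is again $\natural^2S^1\times B^3$. When $d=2$, what remains of the second round handle adds one more 1--handle. So our $d$ disks form a $(d+1)$--system.

The disk $\{x\}\times D^2$ projects to a meridian disk of each collar. Its boundary is thus the union of lifts of two arcs $\delta_0,\delta_1\subset S$, where $\delta_i$ joins the two circles of $\del B_i$. When $d=2$, the other component of the boundary link $L$ is a lift of the belt circle $\alpha$ of the second 1--handle of $V$. Put $\alpha=\emptyset$ when $d=1$. The curves $\delta_0$, $\delta_1$ and $\alpha$ are disjoint. Their complement in $S$ is connected, because the first 1--handle joins the two collars. Everything in this step applies equally to $Y'$, and gives a link $L'$.

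\smallskip
\noindent\textit{Step 3: Heegaard splittings of $W$.}
Call a graph $\Gamma\subset S$ \emph{admissible} if it meets each boundary circle in a single point, which is a vertex of valence one, and cuts $S$ into a disk. Such a graph is connected and has $\chi(\Gamma)=3-2d$. Lift it by a section in such a way that the four ends are identified in pairs in $W$. This prescribes the section at the four ends and nowhere else. Let $\tilde\Gamma\subset W$ be the image, and let $G$ be the union of $\tilde\Gamma$ with the fiber over one point of $\Gamma$. Then $\chi(G)=-2d$, so $U(\Gamma)=\nu(G)$ has genus $2d+1$.

Let $\Gamma_0$ be a spanning tree of a fine subdivision of $\Gamma$, chosen so that the omitted edges are disjoint. The complex $C=\tilde\Gamma\cup(\Gamma_0\times S^1)$ in $W$ collapses onto the union of $\tilde\Gamma$ and the fiber over any chosen vertex. Moreover, any two of our sections can be isotoped, fixing the four ends, to agree on the omitted edges, and they then give the same complex $C$. So up to isotopy $U(\Gamma)$ depends neither on the fiber nor on the section. An isotopy of $\Gamma$ also changes $U(\Gamma)$ only by isotopy.

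The complex $(\Gamma\times S^1)\cup\Theta_0\cup\Theta_1$ is obtained from $C$ by adding one 2--cell for each omitted edge and one for each $\Theta_j$. Its exterior is a solid torus, since $\Gamma$ cuts $S$ into a disk. The exterior of $C$ is therefore a solid torus with 1--handles attached, and $U(\Gamma)$ is a Heegaard handlebody.

Since $\delta_0\cup\delta_1\cup\alpha$ has connected complement, we can add edges to it to obtain an admissible graph $\Gamma$. We can then choose $\tilde\Gamma$ to contain $L$, so that $L$ is a core link of $U(\Gamma)$. Likewise $L'$ is a core link of some $U(\Gamma')$. It remains to show that these handlebodies are isotopic.

\smallskip
\noindent\textit{Step 4: independence of the graph.}
A \emph{star} in $S$ consists of four arcs, its \emph{legs}, which run from an interior point $q$ to the four boundary circles and are disjoint except at $q$. Every admissible graph misses some star, drawn in its complementary disk. Every star misses some admissible graph, namely a spine of its exterior with four tails added.

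Suppose first that admissible graphs $\Gamma$ and $\Gamma'$ both miss the same three legs of a star. Let $\beta$ be the boundary circle that these legs do not meet. After an isotopy missing the three legs, $\Gamma$ and $\Gamma'$ have the same ends. Let $F$ be the exterior of the three legs, trimmed so that it meets $\del S-\beta$ only in the ends of the graphs. The three legs cut the complementary disk of either graph into three disks, so $F$ collapses onto $\Gamma\cup\beta$ and also onto $\Gamma'\cup\beta$.

In forming $G$, use the fiber over the end of $\Gamma$ on the boundary circle paired with $\beta$. Seen from the other side of the gluing torus, this fiber is a section over $\beta$. So $G$ is the image in $W$ of a section over $\Gamma\cup\beta$. Extend this section over $F$. The image of $F$ collapses onto $G$. It also collapses onto the image of $\Gamma'\cup\beta$, which is one of the graphs defining $U(\Gamma')$. Hence $U(\Gamma)$ and $U(\Gamma')$ are isotopic.

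Call two stars \emph{equivalent} if they are related by isotopies and by changes of one leg at a time. It now suffices to show that all stars are equivalent. We fix $q$, number the boundary circles, and prove by downward induction on $j$ that stars sharing their first $j$ legs are equivalent. This is clear for $j=3$. Assume it for $j$, and consider two stars which share their first $j-1$ legs and have $j$th legs $z$ and $z'$, in general position.

Suppose that $z\cap z'=\{q\}$. Every complementary region of a family of arcs from $q$ to $\del S$, disjoint except at $q$, has $q$ in its closure. So we can choose the remaining $4-j$ legs, one after another, to miss the shared legs and both $z$ and $z'$. This gives two stars that differ in one leg. They are equivalent to the given stars by the inductive hypothesis.

In general, follow $z'$ from $\del S$ until it first meets $z$, and then follow $z$ to $q$. A push-off of this path meets $z$ only at $q$, and meets $z'$ fewer times than $z$ does. Together with the shared legs it extends to a star. Induction on $|z\cap z'|$ finishes the argument.

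Lemma \ref{glue} now gives a $(3d+1;d+1)$--trisection of $X$. This completes the proofs of Theorem \ref{main} and Corollary \ref{exact}. \qed

\section{Further Questions}

In every case where we can compute the trisection genus, it agrees with the lower bound from the fundamental group.

\begin{question}
Does equality hold in \eqref{lower} for every 3--manifold bundle over $S^1$?
\end{question}

For products, Corollary \ref{exact} leaves open only those $M$ for which both $\rk\pi_1(M)<g$ and $\rk H_1(M)\leq g-2$. Next, our bound for periodic flipping maps comes from a reduction to the preserving case, and for $n=2$ it is weaker than Koenig's.

\begin{question}
What is the best bound on $\tg(X)$ when $\varphi$ has order $n$ and flips a splitting of genus $g$?
\end{question}

Finally, Theorem \ref{main} shows that many of the trisections in \cite{Koenig} do not have minimal genus, but the proof does not proceed by destabilizing them.

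\begin{question}
If $\rk H_1(M)<g$, is Koenig's genus $3g+1$ trisection of $S^1\times M$ stabilized?
\end{question}

\end{document}
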